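\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,text={16cm,23cm},centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

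\title{Stable Vacancies in Abrikosov Vortex Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct point defects in the vortex lattice of a type II superconductor as exact solutions of the magnetic Ginzburg-Landau equations in the plane. Given finitely many sites of the triangular lattice, at mutual distance larger than two lattice spacings, we show that at low vortex density there is a linearly stable solution in which precisely these sites are vacant. Far from the vacancies the vortices are displaced by the field of an elastic dipole, and we prove that a single vacancy contracts the lattice. Periodic arrays of vacancies give stable, irreducible vortex lattices with $n$ flux quanta per cell for every $n\geq 6$. The proof uses the stress tensor to reduce the equations to an exact balance of bond forces. This balance is close to the Euler-Lagrange equation of a convex lattice energy, and we solve it in a discrete Kondratiev space.
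\end{abstract}

\section{Introduction}

\subsection{Vortex lattices}
A magnetic field penetrates a type II superconductor along quantized vortices, which repel each other and form a crystal. Equilibria are described by an order parameter $\psi:\R^2\to\mathbb{C}$ and a magnetic potential $A:\R^2\to\R^2$ that solve the Ginzburg-Landau equations
\begin{equation}\label{GL}
-\Delta_A\psi+\frac{\lambda}{2}(|\psi|^2-1)\psi=0,\qquad \curl^*\curl A-\Imag(\bar\psi\nabla_A\psi)=0.
\end{equation}
Here $\nabla_A=\nabla-\rmi A$ and $\curl^*=(\partial_2,-\partial_1)$. Type II means $\lambda>1$, which we assume throughout. We write $U=(\psi,A)$, and we denote the left-hand sides of \eqref{GL} by $E'(U)$, since they form the gradient of
\[
E(U)=\int e(U),\qquad e(U)=\frac12\Big(|\nabla_A\psi|^2+B^2+\frac\lambda4(|\psi|^2-1)^2\Big),\qquad B=\curl A.
\]
The equations are invariant under gauge transformations $(\psi,A)\mapsto(\rme^{\rmi\zeta}\psi,A+\nabla\zeta)$. So are the \emph{observables} $|\psi|^2$, $B$, and $\Imag(\bar\psi\nabla_A\psi)$.

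Solutions with doubly periodic observables were predicted by Abrikosov \cite{Ab}. With one flux quantum per cell, they have been constructed near the normal state \cite{Od,TS} and, by gluing widely separated vortices, at weak magnetic fields \cite{ST1}. Their stability near the normal state is studied in \cite{ST2}; see \cite{Si} for a survey. Less is known about lattices with $n>1$ flux quanta per cell that are \emph{irreducible}, meaning that they are not periodic with respect to a finer lattice. Such solutions were found near the normal state, for particular lattices and particular values of $n$, in \cite{CSS}.

\subsection{Point defects}
Vortex crystals have defects, the simplest of which is a missing vortex. Vacancies have been computed in the physics literature, using London theory or approximations near the upper critical field \cite{Br,FNF}, and they enter the theory of supersolid vortex phases \cite{FNF}. We are not aware of a proof that \eqref{GL} has such a solution for any $\lambda>1$. At $\lambda=1$ vortices exert no forces and can be placed freely \cite{JT}. For $\lambda>1$ the forces have to balance exactly, at infinitely many vortices.

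The closest rigorous results are of two kinds. On the one hand, vortices have been glued into periodic lattices, where the forces cancel by symmetry \cite{ST1}, and into finite symmetric configurations of vortices and antivortices \cite{TW}. On the other hand, there is a detailed theory of the far field of point defects in atomistic models \cite{EOS,BHO}, in which the existence of the defect is a hypothesis.

To see the difficulties, replace the vortices by particles at positions $z_j$, interacting through the force $2\pi\beta^2K_1(|z_j-z_k|)$ that governs well-separated vortices \cite{GS2}. Here $K_1$ is the modified Bessel function. At large spacing $L$ all forces are exponentially small. Removing one particle is nevertheless not a small perturbation, since the imbalance is as large as the forces that hold the crystal together. Moreover, the linearization at the crystal has phonon spectrum that extends to the origin, so it is not invertible on $\ell^2$ or $\ell^\infty$. Errors in the particle approximation therefore cannot be absorbed merely because they are small. They also need to have the structure of the divergence of a stress that depends on the strain.

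\subsection{Main results}
Let $\Lambda=\Z(1,0)+\Z(\frac12,\frac{\sqrt3}{2})$ be the triangular lattice. We call $S\subset\Lambda$ \emph{admissible} if distinct points of $S$ have distance larger than $2$. We call a solution $U$ \emph{stable} if the second variation $\langle\varphi,E''(U)\varphi\rangle$ is nonnegative for all smooth, compactly supported $\varphi$, and vanishes only if $\varphi$ is a gauge mode $(\rmi\zeta\psi,\nabla\zeta)$. No symmetry or periodicity is imposed on $\varphi$.

\begin{thm}\label{T1}
Fix $\lambda>1$ and a finite admissible set $S$. For all sufficiently large $L$, the equations \eqref{GL} have a smooth, stable solution whose zeros $p_j$ are indexed by $j\in\Lambda\setminus S$, have degree one, and satisfy $|p_j-Lj|\leq C$, with $C$ independent of $j$ and $L$. As $|j|\to\infty$,
\begin{equation}\label{far}
p_j=Lj+\Phi_L(j)+\rmO(|j|^{-3/2}),
\end{equation}
where $\Phi_L$ is the elastic dipole field \eqref{Phi}, which is homogeneous of degree $-1$. The observables differ by $\rmO(|x|^{-1})$ from those of the triangular Abrikosov lattice, which is the solution for $S=\emptyset$. For a single vacancy, $S=\{0\}$,
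\[
\Phi_L(x)=-\kappa_L\frac{x}{|x|^2},\qquad \lim_{L\to\infty}\kappa_L\geq\frac{2}{\sqrt3\,\pi}.
\]
\end{thm}

\begin{thm}\label{T2}
Fix $\lambda>1$ and an admissible set $S$ that is invariant under a sublattice $\Lambda'\subset\Lambda$ of finite index. For all sufficiently large $L$, the equations \eqref{GL} have a smooth, stable solution with $L\Lambda'$-periodic observables, whose zeros $p_j$, $j\in\Lambda\setminus S$, have degree one and satisfy $|p_j-Lj|\leq C$. In particular, for every $n\geq6$ there are stable, irreducible vortex lattices with $n$ flux quanta per cell.
\end{thm}

\begin{rem}
\begin{enumerate}
\item As $L\to\infty$, the displacements $p_j-Lj$ converge to the minimizer of the convex energy \eqref{W}, which does not depend on $\lambda$. The limit of $\kappa_L$ is $\sqrt3(6-\min W)/(9\pi)$.
\item Stability is not a consequence of symmetry. Our single vacancy has the full hexagonal symmetry, whereas computations with logarithmic interactions, which model high vortex densities, favor vacancies of lower symmetry \cite{FNF}.
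\item The threshold for $L$ depends on $\lambda$ and $S$, and stability is meant in the linear sense defined above. We do not treat interstitials or dislocations.
\end{enumerate}
\end{rem}

Section \ref{s:prelim} collects facts about the single vortex and inverts the lattice elasticity operator in weighted spaces. Section \ref{s:outline} describes the strategy and states the reduction to a force balance. That reduction is proved in Sections \ref{s:lin} and \ref{s:nonlin}. In Section \ref{s:proof} we solve the force balance and derive stability and the far-field expansion.

\section{The single vortex and weighted spaces}\label{s:prelim}

\subsection{The vortex}
The vortex of degree one is the solution $V=(f(r)\rme^{\rmi\theta},a(r)\nabla\theta)$ of \eqref{GL}, where $f$ and $a$ increase from $0$ to $1$. Its magnetic field $B_V=a'/r$ satisfies $B_V'=-f^2(1-a)/r<0$. Fix $1<\nu<\min(\sqrt\lambda,2)$. There is $\beta>0$ such that
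\begin{equation}\label{tails}
1-f=\rmO(\rme^{-\nu r}),\qquad q:=(1-a)\nabla\theta=\beta\curl^*K_0(|x|)+\rmO(\rme^{-\nu r}),\qquad r\geq1;
\end{equation}
see \cite{Pl,JT}. By the radial equations, the same bounds hold for all derivatives. Recall that $K_0$ and $K_1=-K_0'$ behave like $\sqrt{\pi/(2r)}\,\rme^{-r}$.

Perturbations are written $\varphi=(\xi,\alpha)$, with scalar product $\langle\varphi,\varphi'\rangle=\int\Real(\bar\xi\xi')+\alpha\cdot\alpha'$. At a field $U$, the gauge modes and their adjoint are
\[
G_U\zeta=(\rmi\zeta\psi,\nabla\zeta),\qquad G_U^*\varphi=\Imag(\bar\psi\xi)-\Div\alpha,\qquad G_U^*G_U=-\Delta+|\psi|^2,
\]
and the translation modes are $\cT_m(U)=((\nabla_A\psi)_m,\ \partial_mA-\nabla A_m)$, $m=1,2$. As in \cite{GS1} we use the gauge-fixed Hessian
\[
H_U=E''(U)+G_UG_U^*.
\]
It equals $\mathrm{diag}(-\Delta_A,-\Delta)$ up to terms of order zero, whose coefficients are polynomials in $\psi$, $\nabla_A\psi$ and their conjugates. At the vacuum $U=(1,0)$ we have $H_U\geq-\Delta+1$.

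\begin{prop}[Gustafson and Sigal \cite{GS1}]\label{p:GS}
The kernel of $H_V$ in $L^2$ is spanned by $\cT_1(V)$ and $\cT_2(V)$, and $H_V\geq c>0$ on its orthogonal complement.
\end{prop}

Gauge and translation invariance give two identities, valid for every smooth $U$:
\begin{equation}\label{noether}
G_U^*E'(U)=0,\qquad \sum_l\partial_lT_{lm}(U)=-E'(U)\cdot\cT_m(U).
\end{equation}
Here the product is taken pointwise, and $T$ is the stress tensor
\[
T_{lm}(U)=\Real\big(\overline{(\nabla_A\psi)_l}\,(\nabla_A\psi)_m\big)+\delta_{lm}\big(B^2-e(U)\big).
\]

\subsection{Discrete Kondratiev spaces}
A \emph{bond} is a pair $b=(j,k)$ of nearest neighbors in $\Lambda$, with direction $e_b=k-j$. In distances and weights, $b$ stands for its midpoint. A \emph{bond field} assigns vectors $\tau_{(j,k)}=-\tau_{(k,j)}\in\R^2$ to bonds, and $\sum_b$ counts each unoriented bond once. For $u:\Lambda\to\R^2$ set
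\[
Du_b=u_k-u_j,\qquad s_b(u)=e_b\cdot Du_b,\qquad(\Div\tau)_j=\sum_{k}\tau_{(j,k)}.
\]
Then $-\sum_j(\Div\tau)_j\cdot v_j=\sum_b\tau_b\cdot Dv_b$ for finitely supported $v$. Such $v$ are dense in the space $\dot H^1$ of all $u$ with $Du\in\ell^2$, modulo constants.

Given an admissible set $S$, the six bonds at $l\in S$ are its \emph{spokes}, and the six bonds that join its neighbors form its \emph{rim}. Bonds that are not spokes are \emph{intact}. It is convenient to keep an unknown $u_l$ at each vacant site and tie it to its neighbors. We define
\[
m_l(u)=\frac16\sum_{|k-l|=1}(u_k-u_l),\qquad l\in S,
\]
and let $\fm(u)$ be the bond field that equals $m_l(u)$ on the spokes $(l,k)$ and vanishes on intact bonds.

The elasticity operator of the perfect lattice, $H_0u=-\Div(s(u)e)$, has the symbol
\begin{equation}\label{symbol}
\hat H_0(\omega)=\sum_{e}4\sin^2\Big(\frac{\omega\cdot e}2\Big)\,e\otimes e=\frac38\big(|\omega|^2I+2\,\omega\otimes\omega\big)+\rmO(|\omega|^4),
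\end{equation}
where the sum is over the three bond directions. On the dual torus, at least two of the three sines have modulus at least $c|\omega|$. Hence $\hat H_0(\omega)\geq c|\omega|^2$.

\begin{lem}\label{l:korn}
There is $c>0$ such that, for every admissible $S$ and every $u\in\dot H^1$,
\[
\sum_{b\ \mathrm{intact}}s_b(u)^2+\sum_{l\in S}|m_l(u)|^2\geq c\sum_b|Du_b|^2.
\]
If $S$ and $u$ are $\Lambda'$-periodic, the same holds with sums over a period cell.
\end{lem}

\begin{proof}
For $S=\emptyset$ this is the lower bound on $\hat H_0$. It remains to control $s_b$ on spokes. For $l\in S$, the $18$ sites with $0<|k-l|\leq2$ are occupied. They span a ring of $18$ triangles in which consecutive triangles share an edge. If $s_b(u)=0$ on all edges of this ring, then $u$ is an infinitesimal rigid motion on each triangle, and hence a single one on the whole ring. If also $m_l(u)=0$, that motion extends to $l$, so $s_b(u)=0$ on the spokes. By linear algebra, the sum of $s_b^2$ over the spokes is bounded by a constant times $|m_l|^2$ plus the sum of $s_b^2$ over the ring. The rings have bounded overlap, and we sum over $l$.
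\end{proof}

Fix $\gamma=3/4$, write $\langle x\rangle=(1+|x|^2)^{1/2}$, and let $\ell^2_\gamma$ be the space of bond fields with $\|\tau\|_\gamma^2=\sum_b\langle b\rangle^{2\gamma}|\tau_b|^2<\infty$. Define
\[
\cK=\{u:\ Du\in\ell^2_\gamma,\ u_j\to0\text{ as }|j|\to\infty\},\qquad \cK'=\Div\ell^2_\gamma,
\]
with the norm $\|Du\|_\gamma$ on $\cK$ and the quotient norm on $\cK'$. By Lemma \ref{l:decay} in the appendix, $\cK$ is a Banach space that embeds in $\ell^\infty$. It is a lattice version of a Kondratiev space \cite{Mc}. Such spaces were used in \cite{JS} to apply the Implicit Function Theorem near a periodic pattern whose linearization has continuous spectrum at the origin, and they play the same role here.

\begin{prop}\label{p:iso}
Let $S$ be finite and admissible, and let $\sigma_b>0$ be given on intact bonds, with $\sigma_b\to1$ as $|b|\to\infty$. Put $\sigma_b=0$ on spokes. Then
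\[
H_\sigma u=-\Div\big(\sigma\,s(u)\,e+\fm(u)\big)
\]
is injective on $\dot H^1$ and is an isomorphism from $\cK$ to $\cK'$.
\end{prop}

\begin{proof}
The quadratic form of $H_\sigma$ is $\sum\sigma_bs_b^2+6\sum|m_l|^2$, so injectivity follows from Lemma \ref{l:korn}. The difference $H_\sigma-H_0$ is compact, since multiplication by a null sequence is compact on $\ell^2_\gamma$. By the Fredholm alternative it suffices to show that $H_0:\cK\to\cK'$ is onto.

For $\tau\in\ell^2_\gamma$, the equation $H_0u=\Div\tau$ has a solution in $\dot H^1$. The map $\tau\mapsto Du$ is a Fourier multiplier whose symbol $P$ satisfies $|P|+|\omega||\nabla P|\leq C$. Therefore
\[
\int\frac{|P(\omega)-P(\omega')|^2}{|\omega-\omega'|^{2+2\gamma}}\,\rmd\omega'\leq C|\omega|^{-2\gamma}.
\]
Hardy's inequality $\||\omega|^{-\gamma}g\|_{L^2}\leq C\|g\|_{H^\gamma}$ holds on the two-dimensional torus for $\gamma<1$. Together, these bounds show that multiplication by $P$ is bounded on $H^\gamma$, which is the Fourier image of $\ell^2_\gamma$. Hence $Du\in\ell^2_\gamma$, and $u\in\cK$ after subtracting a constant.
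\end{proof}

\section{Outline of proof}\label{s:outline}

Fix $M>0$ and an admissible set $S$. For $u:\Lambda\to\R^2$ with $\|u\|_\infty<M$, we put
\[
z_j=Lj+u_j,\qquad j\in\Lambda,
\]
and place a vortex at $z_j$ for each $j\notin S$. We first solve \eqref{GL} up to two Lagrange multipliers per vortex, which hold the vortices in place. We then divide the plane into hexagonal cells around all $z_j$, including the vacant ones, and define the force $N_b$ across a bond as the normalized flux of $T$ through the corresponding cell edge. By \eqref{noether}, the multipliers vanish precisely when $\Div N=0$. The reduced equation thus has exact divergence form.

Since $K_1(|Le_b+Du_b|)/K_1(L)\to\rme^{-s_b(u)}$, we expect the limiting forces
\[
N_b^\infty(u)=\begin{cases}-\rme^{-s_b(u)}e_b,& b\text{ intact},\\ 0,& b\text{ a spoke}.\end{cases}
\]
Networks with exponential forces of this type also arise in the gluing of spikes for semilinear equations; see for instance \cite{AMPW}. To measure the error, we use the local norm of the strain
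\[
|Dv|^*_b=\sum_{b'}\rme^{-|b-b'|}|Dv_{b'}|.
\]
The map $Dv\mapsto|Dv|^*$ is bounded on $\ell^2$, on $\ell^2_\gamma$, and on $\ell^\infty$. In this section and the next two, $L$ is large, $\eps=\rme^{-3L/4}$, and constants depend only on $\lambda$ and $M$.

\begin{thm}\label{T3}
For all large $L$, every admissible $S$, and every $u$ with $\|u\|_\infty<M$, there are a smooth field $U(u)=U^S(u)$ and a bond field $N(u)=N^S(u)$, of class $C^2$ in $u\in\ell^\infty$, with the following properties.
\begin{enumerate}
\item[(i)] For each $j\notin S$, the field $U(u)$ has one zero $p_j=z_j+\rmO(\eps)$, of degree one. It has no other zeros.
\item[(ii)] We have $(\Div N(u))_l=0$ for $l\in S$. If $\Div N(u)=0$ everywhere, then $U(u)$ solves \eqref{GL}.
\item[(iii)] For $n=0,1,2$ and $v\in\ell^\infty$,
\[
\big|\partial_u^n(N_b-N_b^\infty)(u)[v,\dots,v]\big|\leq CL^{-1}\big(|Dv|_b^*\big)^n.
\]
\item[(iv)] $|N_b^S(u)-N_b^\emptyset(u)|\leq C\rme^{-\dist(b,S)}$.
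\item[(v)] Up to gauge, $U$ and $N$ are equivariant under the isometries of $\Lambda$ acting on $(S,u)$, where reflections are combined with $(\psi,A)\mapsto(\bar\psi,-A)$. Adding a constant to $u$ translates $U$ and does not change $N$.
\end{enumerate}
\end{thm}

Once Theorem \ref{T3} is proved, we solve $\Div N^\infty(u)=0$ by convex minimization and continue the solution to finite $L$ using Proposition \ref{p:iso}.

\section{The linear operator}\label{s:lin}

We begin with an approximate solution. Its modulus and superfluid velocity are
\[
\rho=\prod_{j\notin S}f(|x-z_j|),\qquad Q=\sum_{j\notin S}q(x-z_j).
\]
To choose a gauge, let $\Theta_0$ be the argument of an entire function whose zeros are simple and are the points $Lj$, $j\notin S$. Let $\chi$ be a cutoff that equals $1$ on $B(0,M+1)$ and is supported in $B(0,M+2)$. Put
\[
\Theta_u=\Theta_0+\sum_{j\notin S}\chi(x-Lj)\big(\theta(x-z_j)-\theta(x-Lj)\big),\qquad U_u=(\rho\,\rme^{\rmi\Theta_u},\ \nabla\Theta_u-Q).
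\]
Outside $B(Lj,M)$ we use the branch of the difference of angles that vanishes at infinity. The field $U_u$ is smooth in $x$ and $u$. On $B(z_j,L/3)$ it is gauge equivalent to $V(\cdot-z_j)+\rmO(\rme^{-L/2})$. Away from the vortices it is gauge equivalent to $(\rho,-Q)$.

For $w=(\xi,\alpha)$, let $|w|_{k,y}$ be the $H^k$ norm on $B(y,1)$, with $\xi$ differentiated covariantly with respect to the potential of $U_0$. Using any other $U_u$ gives a uniformly equivalent norm. The magnetic field is bounded together with its derivatives. On each ball of fixed radius there is therefore a gauge in which the potential is bounded together with its derivatives, and the usual local Sobolev and elliptic estimates apply. For a sequence $c=(c_j)_{j\notin S}$ in $\R^2$, let $|c|_y=|c_j|$ if $|y-z_j|\leq2$, and $|c|_y=0$ if there is no such $j$. The spaces $X$ and $Y$ consist of the pairs $(w,c)$ and $(h,g)$ for which, respectively,
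\[
|(w,c)|_{X,y}=|w|_{6,y}+|c|_y,\qquad|(h,g)|_{Y,y}=|h|_{4,y}+|g|_y
\]
are bounded in $y$.

We fix the vortex positions by a gauge invariant condition on the magnetic field. Let $\eta(x)=\eta_0(|x|)\,x$ be smooth and supported in $B(0,1)$, with $\eta_0\geq0$. Since $B_V'<0$, we can normalize $\eta$ by
\begin{equation}\label{eta}
-\int\eta_l\,\partial_mB_V=\delta_{lm}.
\end{equation}
For $j\notin S$ and $l=1,2$, set
\[
C_j(U)=\int\eta(x-z_j)B(x)\,\rmd x,\qquad Z_{j,l}=\big(0,\curl^*\eta_l(\cdot-z_j)\big).
\]
Then, for every $U$,
\begin{equation}\label{Zprop}
C_j(U+w)=C_j(U)+\langle Z_j,w\rangle,\qquad G_U^*Z_{j,l}=0,\qquad\langle Z_{j,l},\cT_m(U)\rangle=\int\eta_l(x-z_j)\,\partial_mB.
\end{equation}

\begin{lem}\label{l:coer}
If $\varphi\in H^1$ and $\langle Z_j,\varphi\rangle=0$ for all $j\notin S$, then $\langle\varphi,H_{U_u}\varphi\rangle\geq c\|\varphi\|_{H^1}^2$.
\end{lem}

\begin{proof}
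Consider first a single vortex. Write $\varphi=t_1\cT_1+t_2\cT_2+\varphi^\perp$, with $\varphi^\perp$ orthogonal to the kernel. The constraint, \eqref{eta} and \eqref{Zprop} give $|t|\leq C\|\varphi^\perp\|_{L^2}$. Proposition \ref{p:GS} then gives $\langle\varphi,H_V\varphi\rangle\geq c\|\varphi\|^2_{L^2}$.

Now take a partition $\chi_\infty^2+\sum_{j\notin S}\chi_j^2=1$ with gradients $\rmO(L^{-1})$, where $\chi_j=1$ on $B(z_j,L/4)$ and $\chi_j$ is supported in $B(z_j,L/3)$. The quadratic form of $\varphi$ is the sum of the forms of the localized pieces, up to $\rmO(L^{-2})\|\varphi\|_{L^2}^2$. Each $\chi_j\varphi$ satisfies the constraint at $z_j$, and on its support $U_u$ is exponentially close to a single vortex, up to gauge. On the support of $\chi_\infty$, the field $(\rho,-Q)$ is exponentially close to the vacuum. This proves coercivity in $L^2$. Coercivity in $H^1$ follows because the terms of order zero are bounded.
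\end{proof}

We border the Hessian with the constraints and define
\[
\cL_u(w,c)=\Big(H_{U_u}w-\sum_jc_j\cdot Z_j,\ \big(\langle Z_j,w\rangle\big)_j\Big).
\]

\begin{prop}\label{p:lin}
The operator $\cL_u:X\to Y$ is invertible. There is $\mu_0>0$ such that, for all $(w,c)\in X$ and $y\in\R^2$,
\begin{equation}\label{weighted}
\sup_x\rme^{-\mu_0|x-y|}|(w,c)|_{X,x}\leq C\sup_x\rme^{-\mu_0|x-y|}|\cL_u(w,c)|_{Y,x}.
\end{equation}
\end{prop}

\begin{proof}
We first invert $\cL_u:H^2\times\ell^2\to L^2\times\ell^2$. The $Z_j$ are translates of one linearly independent pair of smooth functions, with disjoint supports. By subtracting a combination of them, we may assume that the second component of the data vanishes. Lemma \ref{l:coer} and the Lax-Milgram lemma give $w$, the $c_j$ are the Lagrange multipliers, and elliptic estimates bound the inverse uniformly.

Next we use the argument of Combes and Thomas \cite{CT}. Conjugate $\cL_u$ by $\rme^{\pm2\mu_0\langle x-x_0\rangle}$, evaluating the weight at $z_j$ on sequences. This changes the operator by $\rmO(\mu_0)$ in norm, so it stays invertible for small $\mu_0$. The negative sign shows that $\cL_u$ is injective on $X$. The positive sign, together with interior estimates, shows that data of unit size supported in $B(x_0,1)$ produce a solution with $|(w,c)|_{X,x}\leq C\rme^{-2\mu_0|x-x_0|}$. Decomposing general data with a partition of unity and summing gives surjectivity and \eqref{weighted}.
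\end{proof}

If we add to $H_{U_u}$ a first order differential operator with coefficients of size $\rmO(\eps)$, the new term can be absorbed on the left of \eqref{weighted}. The estimate therefore persists under such perturbations.

\section{The nonlinear map}\label{s:nonlin}

We look for $U=U_u+w$ by solving $\cF(u,w,c)=0$, where
\[
\cF(u,w,c)=\Big(E'(U)+G_UG_{U_u}^*w-\sum_jc_j\cdot Z_j,\ \big(C_j(U)\big)_j\Big).
\]
This map is smooth from $\{\|u\|_\infty<M\}\times X$ to $Y$, with derivatives bounded on bounded sets uniformly in $L$ and $S$. It is semilinear and polynomial in $w$, and its derivative with respect to $(w,c)$ at $(u,0,0)$ is $\cL_u$. Fix
\[
\delta=\min\Big(\frac1{20},\frac{\nu-1}2\Big),\qquad\mu=\min\Big(\frac{\mu_0}2,\frac\delta8\Big),\qquad[v]_y=\sup_{k\in\Lambda}\rme^{-\mu|y-z_k|}|v_k|.
\]
Note that $[v]_x\leq\rme^{\mu|x-y|}[v]_y$, and that $|\partial_u^nU_u[v,\dots,v]|_{6,y}\leq C[v]_y^n$ for $n=1,2$.

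\begin{lem}\label{l:res}
For $n=0,1,2$, we have $|\partial_u^n\cF(u,0,0)[v,\dots,v]|_{Y,y}\leq C\eps[v]_y^n$.
\end{lem}

\begin{proof}
At distance at least $1$ from all vortices, and in the gauge $(\rho,-Q)$, the components of $E'(U_u)$ are
\[
-\Delta\rho+|Q|^2\rho-2\rmi Q\cdot\nabla\rho+\frac\lambda2(\rho^2-1)\rho,\qquad-\curl^*\curl Q-\rho^2Q.
\]
Expand these in the tails $1-f(|x-z_k|)$ and $q(x-z_k)$ and their derivatives, which are $\rmO(\rme^{-|x-z_k|})$. The terms that involve only one index $k$ cancel, because $V$ is a solution. The remaining terms are bounded by
\[
C\sum_{k\neq l}\rme^{-|x-z_k|-|x-z_l|}\leq C\rme^{-L}.
\]
Near $z_j$, the same bound holds because $U_u$ is, up to gauge, a perturbation of $V(\cdot-z_j)$ by the tails of the other vortices. It also holds for $C_j(U_u)$, to which the $j$-th vortex does not contribute since $\eta$ is odd.

Derivatives in $x$ and $u$ obey the same bound. In addition, a derivative with respect to $u_k$ retains only the terms that contain the index $k$, and these are $\rmO(\rme^{-|x-z_k|})$. A geometric mean of the two bounds is $C\eps\,\rme^{-|x-z_k|/4}$. A mixed second derivative carries one such exponential for each of its two indices. Since $2\mu<1/4$, summing over the indices proves the claim.
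\end{proof}

\begin{lem}\label{l:LS}
In a ball of $X$ whose radius is independent of $L$, $S$ and $u$, the equation $\cF(u,w,c)=0$ has a unique solution $(w(u),c(u))$. It is smooth in $u$, and
\begin{equation}\label{west}
|\partial_u^n(w,c)[v,\dots,v]|_{X,y}\leq C\eps[v]_y^n,\qquad n=0,1,2.
\end{equation}
The field $U(u)=U_u+w(u)$ is smooth and satisfies
\begin{equation}\label{LS}
E'(U(u))=\sum_jc_j(u)\cdot Z_j,\qquad C_j(U(u))=0.
\end{equation}
\end{lem}

\begin{proof}
Existence, uniqueness, smoothness in $u$ and the case $n=0$ follow from Proposition \ref{p:lin}, Lemma \ref{l:res} and the Implicit Function Theorem. Smoothness in $x$ is elliptic regularity.

Differentiate the equation $n$ times in $u$. The unknown $\partial_u^n(w,c)$ solves a linear equation whose operator is $\cL_u$ plus a first order perturbation of size $\rmO(\eps)$. Each term on the right-hand side is either estimated in Lemma \ref{l:res}, or contains a factor $(w,c)$ or one of its lower $u$-derivatives. By induction, the right-hand side at $x$ is $\rmO(\eps[v]_x^n)$. Since $n\mu\leq\mu_0$, the estimate \eqref{weighted} gives \eqref{west}.

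Finally, apply $G_U^*$ to the first component of $\cF=0$. By \eqref{noether} and \eqref{Zprop}, the bounded function $\zeta=G_{U_u}^*w$ satisfies $(-\Delta+|\psi|^2)\zeta=0$. We have $|\psi|\geq1/2$ outside disks of fixed radius around the vortices, so Poincar\'e's inequality gives
\begin{equation}\label{gaugegap}
-\Delta+|\psi|^2\geq c>0.
\end{equation}
Testing with $\rme^{-t\langle x\rangle}\zeta$ for small $t>0$ shows that $\zeta=0$. This proves \eqref{LS}.
\end{proof}

The next lemma shows that, at fixed positions, the influence of a vacancy on the fields is exponentially localized.

\begin{lem}\label{l:local}
Let $R=\dist(y,LS)\geq4L$. After a gauge transformation on $B(y,R/2)$,
\[
|U^S(u)-U^\emptyset(u)|_{6,y}\leq C\rme^{-\mu R/4}.
\]
\end{lem}

\begin{proof}
On the disk $B(y,R/2)$, the phases $\Theta_u$ for $S$ and for $\emptyset$ have the same singularities. Their difference is therefore a smooth gauge function. After removing it, the two approximate solutions differ only by the tails of the omitted vortices, which are $\rmO(\rme^{-R/4})$.

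Subtract the two equations $\cF=0$ on this disk. The difference of the pairs $(w,c)$ solves a linear equation with right-hand side $\rmO(\rme^{-R/4})$. Its operator is $\cL_u$ for $S=\emptyset$, plus a first order perturbation of size $\rmO(\eps)$. Multiply the difference by a cutoff that equals $1$ on $B(y,R/4)$ and is supported in $B(y,R/3)$. The commutator terms are bounded, and they vanish on $B(y,R/4-2)$. The claim now follows from \eqref{weighted}.
\end{proof}

We can now define the forces. For each $j\in\Lambda$, vacant or not, let $\Omega_j$ be the hexagon whose vertices are the barycenters of the six triangles $z_jz_kz_{k'}$ at $z_j$. For $b=(j,k)$, let $\Sigma_b$ be the common edge of $\Omega_j$ and $\Omega_k$, with unit normal $n_b$ pointing out of $\Omega_j$. Set
\begin{equation}\label{N}
N_b(u)=-\frac1{F_L}\int_{\Sigma_b}T(U(u))\,n_b,\qquad F_L=2\pi\beta^2K_1(L).
\end{equation}
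By \eqref{noether}, \eqref{Zprop} and \eqref{LS},
\begin{equation}\label{balance}
F_L(\Div N)_j=\begin{cases}-\Gamma_j^Tc_j,&j\notin S,\\0,&j\in S,\end{cases}\qquad(\Gamma_j)_{lm}=-\int\eta_l(x-z_j)\,\partial_mB=\delta_{lm}+\rmO(\eps).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Part (i) holds because $w=\rmO(\eps)$ in $C^1$ and the zero of $V$ is nondegenerate. Part (ii) follows from \eqref{LS} and \eqref{balance}. The equation $\cF=0$ and the cells are covariant under gauge transformations and Euclidean motions of the points $z_j$. Uniqueness in Lemma \ref{l:LS} therefore gives (v).

We turn to (iii). Let $b=(j,k)$. On $\Sigma_b$ we have $|x-z_l|\geq L/2-C$ for all $l$, and $|x-z_l|\geq L/\sqrt3-C$ for $l\neq j,k$. Near $\Sigma_b$ we use the gauge in which $U_u=(\rho,-Q)$; there, the change of gauge does not depend on $u$. The tensor $T$ is a polynomial in $\psi-1$, $\bar\psi-1$, $A$ and their first derivatives, without constant or linear terms. Each of these quantities is $\rmO(\rme^{-L/2})$. We discard the following contributions to them:
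\begin{itemize}
\item the correction $w$, which is $\rmO(\rme^{-3L/4})$;
\item the tails of the vortices $l\neq j,k$, which sum to $\rmO(\rme^{-L/\sqrt3})$;
\item the tails $1-f$ and the remainders of $q$ in \eqref{tails}, which are $\rmO(\rme^{-\nu L/2})$.
\end{itemize}
This changes $T$ by $\rmO(\rme^{-(1+\delta)L})$. What remains is the London stress
\[
T^0=Q^0\otimes Q^0+\frac12\big((B^0)^2-|Q^0|^2\big)I,\qquad B^0=\beta\sum_{l\in\{j,k\}\setminus S}K_0(|x-z_l|),\qquad Q^0=\curl^*B^0.
\]
Away from the vortices, $\Delta B^0=B^0$, and hence $\Div T^0=0$.

Extend $\Sigma_b$ to infinity by two rays perpendicular to $e_b$. The flux of $T^0$ through the rays is $\rmO(\rme^{-2L/\sqrt3})$. If $b$ is a spoke, the flux through the extended curve vanishes, since one side of the curve contains no vortex. If $b$ is intact, we can deform the curve to the perpendicular bisector of $z_j$ and $z_k$. Let $r=|z_k-z_j|$ and $n=(z_k-z_j)/r$, and let $t$ be arclength along the bisector. There, $\partial_nB^0=0$, so that $T^0n=\frac12((B^0)^2+(\partial_tB^0)^2)\,n$. The Fourier transform of $B^0$ in $t$ is $2\pi\beta\langle\omega\rangle^{-1}\rme^{-r\langle\omega\rangle/2}$. By Plancherel's theorem,
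\[
\int T^0n\,\rmd t=\pi\beta^2\int_\R\rme^{-r\langle\omega\rangle}\,\rmd\omega\ n=2\pi\beta^2K_1(r)\,n.
\]
On intact bonds we have therefore shown that
\begin{equation}\label{pair}
N_b(u)=-\frac{K_1(|Le_b+Du_b|)}{K_1(L)}\,\frac{Le_b+Du_b}{|Le_b+Du_b|}+\rmO(L^{3/2}\rme^{-\delta L}).
\end{equation}
On spokes, only the error term is present. As a function of $Du_b$ on $\{|Du_b|\leq 2M\}$, the explicit term equals $-\rme^{-s_b}e_b+\rmO(L^{-1})$ in $C^2$.

A derivative of the error term in the direction $v$ acts on $w$, on a tail, or on the curve of integration. By \eqref{west} and \eqref{tails}, and since $|v_l|\leq\rme^{\mu|z_l-z_j|}[v]_{z_j}$, each such derivative multiplies the above bounds by at most $C\rme^{2\mu L}[v]_{z_j}$. Because $4\mu<\delta$, we obtain (iii) with $[v]_{z_j}$ in place of $|Dv|_b^*$ in the bound for the error term. By (v), we may replace $v$ by $v-v_j$. Summing $Dv$ along shortest lattice paths gives $[v-v_j]_{z_j}\leq C|Dv|_b^*$ once $\mu L\geq1$. This proves (iii).

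For (iv), let $d=\dist(b,S)$. If $d\geq5$, Lemma \ref{l:local} bounds the difference by $CL^{3/2}\rme^{L-\mu L(d-1)/4}$. This is at most $C\rme^{-d}$ when $d$ exceeds a constant that is independent of $L$. For smaller $d$, both forces are bounded by (iii).
\end{proof}

\section{Expansions and proof of the main results}\label{s:proof}

\subsection{Existence}
Let $S$ be finite. By Theorem \ref{T3}(v), the force $N_b^\emptyset(0)$ depends only on $e_b$. It is odd in $e_b$, so $\Div N^\emptyset(0)=0$. Thus $U^\emptyset(0)$ is a solution, the triangular Abrikosov lattice. Define
\[
\cG_L(u)=-\Div\big(N(u)-N^\emptyset(0)+\fm(u)\big),\qquad\cG_\infty(u)=-\Div\big(N^\infty(u)+e+\fm(u)\big).
\]
At a site $l\in S$, both expressions equal $-6m_l(u)$. A zero of $\cG_L$ therefore satisfies $\fm(u)=0$ and $\Div N(u)=0$, and it gives a solution of \eqref{GL}. The map $\cG_\infty$ is the gradient of the convex energy
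\begin{equation}\label{W}
W(u)=\sum_{b\ \mathrm{intact}}\big(\rme^{-s_b}-1+s_b\big)+\sum_{b\ \mathrm{spoke}}s_b+3\sum_{l\in S}|m_l|^2.
\end{equation}

\begin{lem}\label{l:limit}
The energy $W$ has a unique minimizer $u_*$ in $\dot H^1$. After subtracting a constant, $u_*\in\cK$, and $\cG_\infty'(u_*):\cK\to\cK'$ is an isomorphism.
\end{lem}

\begin{proof}
The first sum in \eqref{W} grows only linearly as $s_b\to+\infty$, so we need to rule out that the vacancies collapse. Let $e_1,\dots,e_6$ be the unit vectors of $\Lambda$ in cyclic order, so that $e_{i-1}+e_{i+1}=e_i$. For every $u$ and every $l\in S$,
\[
\sum_{b\ \mathrm{in\ the\ rim\ of}\ l}s_b=\sum_i(2e_i-e_{i-1}-e_{i+1})\cdot u_{l+e_i}=\sum_ie_i\cdot u_{l+e_i}=\sum_{b\ \mathrm{a\ spoke\ of}\ l}s_b.
\]
In other words, the rim can carry the load of the missing spokes. This is a positive equilibrium stress, as used in the rigidity theory of packings \cite{Co}. Rims are intact and pairwise disjoint, so
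\[
W(u)=\sum_{b\ \mathrm{intact}}\big(\rme^{-s_b}-1+\varsigma_bs_b\big)+3\sum_{l\in S}|m_l|^2,
\]
with $\varsigma_b=2$ on rims and $\varsigma_b=1$ otherwise. Each summand is bounded below and tends to infinity as $|s_b|\to\infty$. All but finitely many are at least $c\min(s_b^2,|s_b|)$. On sublevel sets of $W$, the intact strains are therefore bounded in $\ell^\infty$, and then in $\ell^2$. By Lemma \ref{l:korn}, $W$ is coercive and strictly convex on $\dot H^1$. It is also continuous, so it has a unique minimizer $u_*$.

Put $\sigma_b=(1-\rme^{-s_b(u_*)})/s_b(u_*)$ on intact bonds, with the value $1$ if $s_b(u_*)=0$. Then $\sigma_b>0$ and $\sigma_b\to1$. The equation $\cG_\infty(u_*)=0$ reads $H_\sigma u_*=\Div\tau$, where $\tau=e$ on spokes and $\tau=0$ elsewhere. By Proposition \ref{p:iso}, this equation has a solution in $\cK$ and at most one solution in $\dot H^1$. Hence $u_*\in\cK$. Finally, $\cG_\infty'(u_*)$ is the operator of Proposition \ref{p:iso} with $\sigma_b=\rme^{-s_b(u_*)}$.
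\end{proof}

Choose $M$ so that $\|u\|_\infty<M$ on the ball $\|u\|_\cK\leq\|u_*\|_\cK+1$. The map $\cG_\infty:\cK\to\cK'$ is smooth. On this ball, $\cG_L-\cG_\infty$ has Lipschitz constant $\rmO(L^{-1})$, by Theorem \ref{T3}(iii). At $u=0$, it is minus the divergence of
\[
N^S(0)-N^\emptyset(0)-N^\infty(0)-e.
\]
This bond field is $\rmO(L^{-1})$ by (iii), and it is $\rmO(\rme^{-\dist(b,S)})$ by (iv). It therefore tends to zero in $\ell^2_\gamma$, and so $\cG_L(u_*)\to0$ in $\cK'$. For large $L$, the map
\[
u\mapsto u-\cG_\infty'(u_*)^{-1}\cG_L(u)
\]
is a contraction of a small fixed ball around $u_*$. We obtain a locally unique zero $u_L$ of $\cG_L$, with $u_L\to u_*$ in $\cK$. The field $U(u_L)$ solves \eqref{GL}, and Theorem \ref{T3}(i) locates its zeros.

If $S$ is $\Lambda'$-periodic, we replace both $\cK$ and $\cK'$ by the finite-dimensional space of $\Lambda'$-periodic functions with mean zero, and we sum \eqref{W} over one cell. By Theorem \ref{T3}(v), $\cG_L$ maps this space to itself. The rim identity and Lemma \ref{l:korn} give a minimizer with positive definite Hessian. By (iii), $\cG_L\to\cG_\infty$ in $C^1$. We again obtain a zero $u_L$, and $U(u_L)$ has $L\Lambda'$-periodic observables by (v).

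\subsection{Stability}
Let $U=U(u_L)$, in either the finite or the periodic case, and let $\varphi$ be smooth with compact support. Define a finitely supported displacement by
\[
v_j=\Gamma_j^{-1}\langle Z_j,\varphi\rangle\quad(j\notin S),\qquad m_l(v)=0\quad(l\in S).
\]
We denote derivatives at $u_L$ in the direction $v$ by a dot. By \eqref{west}, $\dot U$ decays exponentially. Differentiating \eqref{LS} and \eqref{balance}, and using $c(u_L)=0$, we find
\[
E''(U)\dot U=\sum_j\dot c_j\cdot Z_j,\qquad\langle Z_j,\dot U\rangle=\Gamma_jv_j,\qquad F_L(\Div\dot N)_j=-\Gamma_j^T\dot c_j,
\]
for $j\notin S$. On $S$ we have $\Div\dot N=0$. Theorem \ref{T3}(iii) and Lemma \ref{l:korn} now give, for large $L$,
\begin{align*}
\langle\dot U,E''(U)\dot U\rangle&=\sum_j\dot c_j\cdot\Gamma_jv_j=F_L\sum_b\dot N_b\cdot Dv_b\\
&\geq F_L\Big(\sum_{b\ \mathrm{intact}}\rme^{-s_b(u_L)}s_b(v)^2-CL^{-1}\|Dv\|_{\ell^2}^2\Big)\geq cF_L\|Dv\|_{\ell^2}^2.
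\end{align*}

The difference $\varphi-\dot U$ is orthogonal to all $Z_j$. By \eqref{gaugegap}, we can write it as $G_U\zeta+\varphi'$ with $\zeta\in H^2$ and $G_U^*\varphi'=0$. By \eqref{Zprop}, $\varphi'$ is also orthogonal to all $Z_j$, and hence to $E''(U)\dot U$. Since $U$ is a solution, $E''(U)G_U\zeta=0$. Lemma \ref{l:coer} remains valid at $U=U_{u_L}+\rmO(\eps)$. Altogether,
\[
\langle\varphi,E''(U)\varphi\rangle=\langle\dot U,E''(U)\dot U\rangle+\langle\varphi',H_U\varphi'\rangle\geq cF_L\|Dv\|_{\ell^2}^2+c\|\varphi'\|_{H^1}^2.
\]
If the left-hand side vanishes, then $v=0$ and $\varphi'=0$, so that $\varphi=G_U\zeta$. This proves stability.

\begin{proof}[Proof of Theorem \ref{T2}]
Only the last assertion remains. For $n\geq6$, take
\[
S=\Lambda'=\Big\{m_1(1,0)+m_2\big(\tfrac12,\tfrac{\sqrt3}2\big):\ m_1+3m_2\equiv0\bmod(n+1)\Big\}.
\]
This sublattice has index $n+1$. On the $18$ nonzero lattice vectors of length at most $2$, the integer $|m_1+3m_2|$ lies between $1$ and $6$, so $S$ is admissible. The solution has $n$ zeros of degree one per cell, and hence flux $2\pi n$ per cell.

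Let $t$ be any period of $|\psi|^2$. It maps zeros to zeros, so $t=Lk+\rmO(1)$ for some $k\in\Lambda$ that preserves $\Lambda\setminus S$. Hence $k\in\Lambda'$. Then $t-Lk$ is a period shorter than the distance between any two zeros, and so it vanishes. The solution is therefore irreducible.
\end{proof}

\subsection{The far field}

\begin{proof}[Proof of Theorem \ref{T1}]
It remains to establish the expansions. As in the atomistic theory \cite{EOS,BHO}, we linearize at the perfect crystal and treat the remainder as a localized stress. Put
\[
\cA=\partial_uN^\emptyset(0),\qquad H_L=-\Div\cA,\qquad\tau=N^S(u_L)-N^\emptyset(0)-\cA u_L,
\]
so that $H_Lu_L=\Div\tau$. By Theorem \ref{T3}(iii) and (iv), $|\tau_b|\leq C(|Du_L|_b^*)^2+C\rme^{-\dist(b,S)}$. Since $2\gamma=3/2$, this gives
\begin{equation}\label{moment}
\sum_b\langle b\rangle^{3/2}|\tau_b|\leq C,
\end{equation}
uniformly in $L$.

The operator $\cA$ is a convolution with an exponentially decaying kernel, and it annihilates constants. Applying (iii) to plane waves shows that the smooth symbol of $H_L$ satisfies $\hat H_L-\hat H_0=\rmO(L^{-1}|\omega|^2)$. In particular, $\hat H_L$ is invertible for $\omega\neq0$. By (v), its quadratic part is invariant under the hexagonal group, and it is therefore isotropic. Comparing with \eqref{symbol}, we find
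\[
\hat H_L(\omega)=a_L|\omega|^2I+b_L\,\omega\otimes\omega+\rmO(|\omega|^3),\qquad a_L\to\tfrac38,\quad b_L\to\tfrac34.
\]
Let $\mathsf G_L$ be the fundamental matrix of $-a_L\Delta-b_L\nabla\Div$ in $\R^2$.

A solution of $H_Lu=0$ that tends to zero has Fourier support at the origin, and so it vanishes. Hence $(u_L)_j=\sum_b\mathsf K(j,b)\tau_b$, where $\mathsf K$ is the kernel of $H_L^{-1}\Div$. Near $\omega=0$, the symbol of this kernel is a homogeneous function of degree $-1$, plus a remainder whose derivatives of order $k$ are $\rmO(|\omega|^{-k})$. The kernel is therefore bounded, and
\[
\mathsf K(j,b)=\frac{\sqrt3}2(e_b\cdot\nabla)\mathsf G_L(j-b)+\rmO(|j-b|^{-2}),
\]
where $\sqrt3/2$ is the area of the unit cell. By \eqref{moment}, the bonds with $|b|>|j|/2$ contribute $\rmO(|j|^{-3/2})$. For the other bonds, replacing $j-b$ by $j$ changes the kernel by $\rmO(\langle b\rangle|j|^{-2})$. We conclude that $(u_L)_j=\Phi_L(j)+\rmO(|j|^{-3/2})$, where
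\begin{equation}\label{Phi}
(\Phi_L)_i=\frac{\sqrt3}2\sum_{l,m}(P_L)_{lm}\,\partial_m(\mathsf G_L)_{il},\qquad P_L=\sum_b\tau_b\otimes e_b.
\end{equation}
In particular, $(Du_L)_b=\rmO(|b|^{-3/2})$.

We next pass from the points $z_j$ to the zeros and the fields. By Lemma \ref{l:local}, we may replace $U^S(u_L)$ by $U^\emptyset(u_L)$, up to errors that decay exponentially in $|x|$. Integrating \eqref{west} along the path $tu_L$, $0\leq t\leq1$, shows that the observables of $U^\emptyset(u_L)$ and $U^\emptyset(0)$ differ by $\rmO([u_L]_x)=\rmO(|x|^{-1})$. For $S=\emptyset$, the offset $p_j-z_j$ vanishes at $u=0$ by symmetry, and it does not change when a constant is added to $u$. Since the zero is nondegenerate, \eqref{west} bounds the derivative of the offset in the direction $v$ by $C[v-v_j]_{z_j}$. At $u=u_L$ the offset is therefore $\rmO(|j|^{-3/2})$. This proves \eqref{far}.

Finally, let $S=\{0\}$. By local uniqueness, $u_L$ has hexagonal symmetry, so $P_L$ is a multiple of the identity. Formula \eqref{Phi} becomes
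\[
\Phi_L(x)=-\kappa_L\frac x{|x|^2},\qquad\kappa_L=\frac{\sqrt3\,\operatorname{tr}P_L}{8\pi(a_L+b_L)}.
\]
As $L\to\infty$, the product $\tau_b\cdot e_b$ tends to $1-s_b-\rme^{-s_b}$ on intact bonds, and to $1-s_b$ on the six spokes, where $s_b=s_b(u_*)$. By \eqref{moment}, we may sum these limits. Since $m_0(u_*)=0$,
\[
\operatorname{tr}P_L\to6-W(u_*)\geq6-W(0)=6.
\]
With $a_L+b_L\to9/8$, we obtain $\kappa_L\to\sqrt3\,(6-W(u_*))/(9\pi)\geq2/(\sqrt3\,\pi)$.
\end{proof}

\section{Appendix}

\begin{lem}\label{l:decay}
If $Du\in\ell^2_\gamma$, then $u$ has a limit $u_\infty$ at infinity, and
\[
|u_j-u_\infty|\leq C\langle j\rangle^{-\gamma}\log(2+|j|)\,\|Du\|_\gamma.
\]
\end{lem}

\begin{proof}
Normalize $\|Du\|_\gamma=1$. For large $R$, let $\bar u_R$ be the mean of $u$ over $R\leq|j|\leq2R$. In two dimensions, Poincar\'e's inequality bounds the difference of the means over two comparable parts of a disk or annulus by the $\ell^2$ norm of $Du$ there, with a constant that is independent of the scale. Thus $|\bar u_{2R}-\bar u_R|\leq CR^{-\gamma}$. Along dyadic $R$, the means converge to some $u_\infty$, and $|\bar u_R-u_\infty|\leq CR^{-\gamma}$.

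For $R\leq|j|\leq2R$, compare $u_j$ successively with the means over the disks $B(j,2^i)$, $2^i\leq R/2$, and finally with $\bar u_R$. There are $\rmO(\log R)$ steps, and each contributes $\rmO(R^{-\gamma})$. Bounded $j$ are reached by a path of bounded length.
\end{proof}

\end{document}
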